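\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\def\A{\mathcal A}
\def\C{\mathcal C}
\def\SP{\mathcal S}
\def\Lap{\mathcal L}
\def\I{\mathcal I}
\def\e{\varepsilon}
\def\z{\zeta}
\def\proof{\noindent{\it Proof.} }
\def\qed{\hfill$\square$\medskip}

\begin{document}

\title{Laplace integrals and the monodromy problem for difference equations
with rational coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Krichever's solution of the direct and inverse monodromy
problems for linear difference equations with rational coefficients. Regular singular
equations, equations with real exponents and Birkhoff's equations are covered by one
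argument. The canonical solutions come from a Volterra equation on a ray. The coefficient
is recovered, for any choice of branches of its poles and zeros, by inverting one Fredholm
operator. Neither singular integral equations nor isomonodromy transformations are needed.
\end{abstract}

\section{Introduction}

The monodromy theory of the $r\times r$ system
\begin{equation}\label{1}
\Psi(z+1)=A(z)\Psi(z),\qquad A(z)=A_0+\sum_{m=1}^n\frac{A_m}{z-z_m},
\end{equation}
was founded by Birkhoff \cite{bi1,bi2}, and became topical again through its relation to
discrete Painlev\'e equations \cite{bor}. We take $A_0=\diag(\rho_1,\dots,\rho_r)$
invertible and the $z_m$ pairwise non-congruent, that is, distinct modulo $\mathbb Z$.
The role of monodromy is played by the {\it connection matrix} $S=\Psi_r^{-1}\Psi_l$
of two canonical solutions, which are holomorphic far to the right and far to the left.

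Birkhoff's construction requires the ratios $\rho_i/\rho_j$ to be non-real, as an example
of Deligne shows \cite[Remark 1.5]{bor}. Krichever \cite{kr} described the correspondence
$A\mapsto S$ in three cases:
\begin{itemize}
\item[(a)] regular singular equations: $A_0=1$, and $\sum A_m=\diag(k_1,\dots,k_r)$ with
$k_i-k_j\notin\mathbb Z$ for $i\ne j$;
\item[(b)] real exponents: the $\ln\rho_i$ are real and distinct;
\item[(c)] Birkhoff's case: the $\Im\ln\rho_i$ are distinct.
\end{itemize}
His result has two halves. The {\it direct} half (Theorems 2.1, 2.5 and 2.6 of \cite{kr})
gives the canonical solutions and the exact form of $S$. The {\it inverse} half
(Theorem 3.1 there) says that a generic matrix of this form comes from exactly one
equation (\ref{1}), once logarithms of its poles and of the zeros of its determinant are
chosen. In \cite{kr} the direct half rests on singular integral equations in a strip, with a
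separate scheme for case (c). The inverse half is obtained by factorization on a line for one
special choice of logarithms. It is carried to the other choices by two families of birational
isomonodromy transformations.

The purpose of this paper is to prove both halves by simpler means, for all three cases at once.
In Section 2 we produce solutions as Laplace integrals, using one contraction estimate.
A remark on Fourier coefficients then yields their uniqueness, their Stokes matrices and the
form of $S$. In Section 3 we pose the factorization problem in a domain which
separates the two half-lattices of singular points, wherever these lie. This removes the need
for isomonodromy transformations. The problem is solvable either nowhere or off an analytic
hypersurface. The first possibility is excluded by showing that connection matrices with chosen
logarithms form a connected manifold, which contains the monodromy data of an explicit equation.
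Thus generic solvability is proved here, and is not taken from the theory of singular
integral equations.

The tools have a long history. Laplace integrals and convolution equations are the standard way
to sum formal solutions of difference equations; see Braaksma \cite{br} and Braaksma--Faber
\cite{bf}. Lemma \ref{laplace} is an elementary instance of that method. The analysis of periodic
matrices by the growth of their Fourier modes goes back to Birkhoff, and is developed in
\cite{put,sh}. The reduction of the inverse problem to a factorization is also Birkhoff's
\cite{bi2}. Tilting the contour and replacing $S$ by $g_rS$ are Krichever's devices for case (b).
Contours separating the singular points are used for abelian equations in \cite{gtl} and for
$q$-difference equations in \cite{jr}. Lemma \ref{fred} adapts the usual regularization of Toeplitz
operators \cite{cg}; for analytic Fredholm theory in Riemann--Hilbert problems see \cite{bo}.
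The closest later results on the inverse problem known to us are those of Roques \cite{ro} and
Vyugin--Levin \cite{vl}. They build on Birkhoff's factorization theorem and do not prescribe the
logarithms of the zeros. Our contribution is the short common route, together with the
connectedness argument of Lemma \ref{conn}.

Apart from textbook complex analysis, we use only the Stirling and reflection formulae for
$\Gamma'/\Gamma$, and the fact that an operator invertible modulo compact operators is Fredholm.
The other topics of \cite{kr} (local monodromies, the continuous limit, elliptic coefficients)
are not considered.

\section{Canonical solutions and the connection matrix}

Fix diagonal matrices $\Lambda=\diag(\lambda_i)$ and $K=\diag(k_i)$, and put
$\rho_i=e^{\lambda_i}$, where $-\pi<\nu_i=\Im\lambda_i\le\pi$. Our only assumption is
\begin{equation}\label{nonres}
k_i-k_j\notin\mathbb Z\quad\text{if } i\ne j\text{ and }\rho_i=\rho_j .
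\end{equation}
It holds in the cases (a), (b), (c). Let $\A$ be the space of coefficients (\ref{1}) with
$A_0=e^\Lambda$ such that the matrix $A'=\sum_{m=1}^nA_m$ satisfies
\begin{equation}\label{K}
(A')^{ij}=\rho_ik_i\delta^{ij}\quad\text{whenever }\rho_i=\rho_j .
\end{equation}

Put $Y_0=e^{\Lambda z}z^K$. A series $Y=(1+\sum_{s\ge1}\chi_sz^{-s})Y_0$ is a formal
solution of (\ref{1}) if and only if
\[
[\chi_{s+1},A_0]+\chi_sA_0(K-s)-A'\chi_s=\dots,\qquad s\ge0,
\]
where $\chi_0=1$, and the right side involves only $\chi_0,\dots,\chi_{s-1}$ and vanishes for $s=0$.
The entries with $\rho_i\ne\rho_j$ determine $\chi_{s+1}^{ij}$. The entries with
$\rho_i=\rho_j$ give (\ref{K}) for $s=0$. For $s\ge1$ they determine $\chi_s^{ij}$, which occurs with
the factor $\rho_i(k_j-k_i-s)\ne0$. So $Y$ exists exactly when (\ref{K}) holds, and it is unique.

We write $\Psi\sim Y$ in a region, with a given branch of $\ln z$, if $\Psi Y_0^{-1}$
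has the asymptotic expansion $1+\sum\chi_sz^{-s}$ there. In an open sector this is meant uniformly
on closed subsectors.

\subsection{Solutions in half-planes}

The numbers $\mu=\lambda_i-\lambda_j+2\pi is$, $s\in\mathbb Z$, will be called
{\it frequencies}. They form a discrete set in a vertical strip, symmetric about $0$.
Note that $\Im\mu$ has the sign of $s$ if $s\neq0$. For a finite set $E\subset\mathbb C$ put
\[
E_-=E-\{0,1,2,\dots\},\qquad E_+=E+\{1,2,\dots\}.
\]

\begin{lem}\label{laplace}
Let $A\in\A$ be holomorphic and invertible outside $E$. Suppose that $\cos\theta\ne0$ and that
the open ray $\arg t=\theta$ contains no frequency. Then (\ref{1}) has a meromorphic solution
$\Psi_\theta\sim Y$ in the sector $|\arg z+\theta|<\pi/2$. It is holomorphic and invertible outside
$E_-$ if $\cos\theta>0$, and outside $E_+$ if $\cos\theta<0$.
\end{lem}

\proof For $\Psi=FY_0$ the equation reads $F(z+1)=M(z)F(z)$, where $M(z)$ is the operator
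$F\mapsto A(z)FA_0^{-1}(1+1/z)^{-K}$ on matrices. It is holomorphic for $|z|\ge b$, including
infinity, for some $b>1$. The operator $M_0=M(\infty)$ multiplies the entry $(i,j)$ by $\rho_i/\rho_j$.
Let $\Lap\varphi(z)=\int e^{-zt}\varphi(t)\,dt$, the integral being taken along the ray.
Put $F_p=1+\sum_{s\le p+1}\chi_sz^{-s}$. Since $\Lap(t^s/s!)=z^{-s-1}$, Cauchy's
inequalities give entire functions $\alpha,\beta$ with
\[
M=M_0+\Lap\alpha,\qquad M(z)F_p(z)-F_p(z+1)=\Lap\beta,\qquad \beta=O(|t|^{p+1}e^{b|t|}),
\]
and $\alpha=O(e^{b|t|})$. The function $F=F_p+\Lap\varphi$ is a solution if
\begin{equation}\label{volt}
\varphi=(e^{-t}-M_0)^{-1}(\alpha*\varphi+\beta),\qquad
(\alpha*\varphi)(t)=\int_0^t\alpha(t-u)\varphi(u)\,du .
\end{equation}
On the open ray $e^{-t}\ne\rho_i/\rho_j$, and $e^{-t}$ tends to $0$ or $\infty$. Hence
there is a constant $\kappa$ such that
$|(e^{-t}-M_0)^{-1}|\le\kappa(1+1/|t|)$ and $|\alpha(t)|\le\kappa e^{b|t|}$.

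For $c>b$ consider continuous functions on the ray with finite norm
$\|\varphi\|=\sup|t|^{-p}e^{-c|t|}|\varphi(t)|$. The free term of (\ref{volt}) is one of them, and
\[
|(\alpha*\varphi)(t)|\le\kappa\|\varphi\|\,|t|^pe^{c|t|}
\min\Big\{\frac{|t|}{p+1},\frac1{c-b}\Big\}.
\]
So the linear part of (\ref{volt}) has norm at most $\kappa^2\big(\frac1{p+1}+\frac1{c-b}\big)$.
For large $p$ and $c$ this is less than $1$, and there is a unique solution $\varphi_p$. We obtain
\begin{equation}\label{est}
|F-F_p|\le p!\,\|\varphi_p\|\,\big(\Re(ze^{i\theta})-c\big)^{-p-1}
\quad\text{for }\Re(ze^{i\theta})>c .
\end{equation}
The function $F$ does not depend on $p$. Indeed, for $p'>p$ we have $F_{p'}-F_p=\Lap\omega$ with
a polynomial $\omega$ divisible by $t^{p+1}$. Then $\varphi_{p'}+\omega$ solves the same equation as
$\varphi_p$, and both have finite norm once $c$ is replaced by $c+1$. Therefore they coincide.

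Now (\ref{est}) shows that $FY_0\sim Y$ in the sector, and that $FY_0$ is invertible in a half-plane
$\Re(ze^{i\theta})>c'$. Every horizontal line enters this half-plane. So (\ref{1}) continues
$FY_0$ to $\mathbb C$, through the factors $A^{-1}(z),A^{-1}(z+1),\dots$ if $\cos\theta>0$, and through
$A(z-1),A(z-2),\dots$ otherwise. This gives the last assertion. \qed

Throughout, $w=e^{2\pi iz}$ and $w_m=e^{2\pi iz_m}$.

\begin{lem}\label{fourier}
Let $\Im d\ne0$. Let $\Psi,\Psi'$ be meromorphic solutions which are both $\sim Y$, with the same branch of
$\ln z$, in a half-strip $\{z_0+yd+u:\ y\ge0,\ 0\le u\le1\}$. Expand the periodic matrix
$\Psi^{-1}\Psi'$ at the end of this half-strip as $1+\sum_{s\in\mathbb Z}Q_sw^s$. If $Q_s^{ij}\ne0$, then
the frequency $\mu=\lambda_i-\lambda_j+2\pi is$ satisfies $\Re(\mu d)<0$.
\end{lem}

\proof Put $Q=\Psi^{-1}\Psi'$. The matrix $Y_0(Q-1)Y_0^{-1}=(\Psi Y_0^{-1})^{-1}\Psi'Y_0^{-1}-1$ decays
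faster than any power of $z$. Hence so does $(Q-1)^{ij}e^{(\lambda_i-\lambda_j)z}$, and
\[
Q_s^{ij}e^{\mu z}=e^{(\lambda_i-\lambda_j)z}\int_0^1(Q-1)^{ij}(z+u)\,e^{-2\pi isu}\,du\to0
\quad\text{for } z=z_0+yd,\ y\to\infty .
\]
This is impossible if $Q_s^{ij}\neq0$ and $\Re(\mu d)\ge0$. \qed

\subsection{The direct monodromy map}

We introduce four groups of unipotent matrices. Each consists of all $g$ such that $g^{ij}=\delta^{ij}$
except when
\[
G_r:\ \lambda_i-\lambda_j<0,\qquad G_l:\ \lambda_i-\lambda_j>0,\qquad
G_-:\ \nu_i<\nu_j,\qquad G_+:\ \nu_i>\nu_j .
\]
The first two conditions include the requirement that $\lambda_i-\lambda_j$ be real.
In case (a) all four groups are trivial, in case (b) $G_\pm$ are trivial, and in case (c) $G_r,G_l$ are trivial.
In the next theorem the plane is cut along the positive imaginary axis, and $-3\pi/2<\arg z<\pi/2$.
The branch is continued across the cut from the right for $\Psi_r$, and from the left for $\Psi_l$.

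\begin{theo}\label{direct}
Let $A\in\A$. Then:

(A) Equation (\ref{1}) has unique meromorphic solutions $\Psi_r$ and $\Psi_l$, holomorphic for
$\Re z\gg0$ and $\Re z\ll0$ respectively, such that in vertical strips
\[
\Psi_{r(l)}\sim Y\ \text{ as }\Im z\to-\infty,\qquad
\Psi_{r(l)}\,g_{r(l)}^{-1}\sim Y\ \text{ as }\Im z\to+\infty,
\]
for some constant invertible matrices with $g_{r(l)}^{ij}=0$ for $\nu_i\ne\nu_j$.
These solutions are invertible for $\Re z\gg0$ and $\Re z\ll0$ respectively, and
$g_r\in G_r$, $g_l\in G_l$. In the cases (a) and (c) they are $\sim Y$ in the whole half-planes.

(B) The connection matrix $S=\Psi_r^{-1}\Psi_l$ has the form
\begin{equation}\label{S}
S=S_0-\sum_{m=1}^n\frac{S_m}{w/w_m-1},
\end{equation}
and its values $S_0$ at $z=-i\infty$ and $S_\infty=S_0+\sum_{m=1}^nS_m$ at $z=+i\infty$ satisfy
\begin{equation}\label{S0}
S_0\in G_-,\qquad S_\infty=g_r^{-1}\,v\,e^{-2\pi iK}g_l,\qquad v\in G_+ .
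\end{equation}
\end{theo}

\proof Fix $0<\e<\pi/12$ such that all frequencies in the angles $|\arg(\pm t)|\le3\e$ are real.
Lemma \ref{laplace} applies to $\theta=\pm\delta$ and $\theta=\pi\pm\delta$ for $0<\delta<3\e$.
Take two such values $\theta,\theta'$, both near $0$ or both near $\pi$. Then
$\Psi_\theta^{-1}\Psi_{\theta'}$ is periodic and entire. Lemma \ref{fourier} applies to it for every non-real $d$ with
$\Re(de^{i\theta})>0$ and $\Re(de^{i\theta'})>0$. So $Q_s^{ij}\ne0$ is possible only if $\mu\ne0$ and
$-\mu$ lies in the angle between the two rays.

It follows that $\Psi_\theta$ is uniquely determined by the properties in Lemma \ref{laplace}, and that
\[
\Psi_r^\pm=\Psi_{\mp\delta},\qquad \Psi_l^\pm=\Psi_{\pi\pm\delta}
\]
do not depend on $\delta$. If the rays lie on different sides of the real axis, then only
real $\mu$ of one sign can occur, and for these $s=0$. Thus
\[
\Psi_r^-=\Psi_r^+g_r,\quad g_r\in G_r,\qquad\qquad \Psi_l^-=\Psi_l^+g_l,\quad g_l\in G_l .
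\]
The sectors of $\Psi^\pm_{r(l)}$ contain the direction $\pm i$. Hence $\Psi_r=\Psi_r^-$ and
$\Psi_l=\Psi_l^-$ have all the properties listed in (A).

For $d=\pm i$, Lemma \ref{fourier} says that $\Psi^{-1}\Psi'$ is holomorphic in $w$ at $z=\pm i\infty$,
with value in $G_\pm$. Let $\Psi$, with a matrix $g$, be another candidate for $\Psi_r$. Then
$Q=\Psi_r^{-1}\Psi$ is entire, its value at $-i\infty$ lies in $G_-$, and the value of $g_rQg^{-1}$ at $+i\infty$
lies in $G_+$. So $Q$ is a constant in $G_-\cap g_r^{-1}G_+g$. Matrices in the second set have zero
entries for $\nu_i<\nu_j$, whence $Q=1$. The same argument applies to $\Psi_l$, and (A) is proved.

For a large integer $p$ we have
\[
S(z)=\Psi_r^{-1}(z+p)\,A(z+p-1)\cdots A(z-p)\,\Psi_l(z-p).
\]
The outer factors are holomorphic and invertible, and at any point at most one of the others has a pole.
So $S$ has at most simple poles, at the points $z_m+\mathbb Z$.
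In the direction $-i$ both $\Psi_r$ and $\Psi_l$ are $\sim Y$, so $S_0\in G_-$. In the direction $+i$
the left branch of $\ln z$ is the right one minus $2\pi i$. Hence $\Psi_r^+$ and $\Psi_l^+e^{2\pi iK}$ are $\sim Y$ there
with the same branch, and $g_rSg_l^{-1}e^{2\pi iK}$ is holomorphic at $w=0$ with value in $G_+$.
Therefore $S$ is rational in $w$ and satisfies (\ref{S}) and (\ref{S0}). \qed

\noindent{\bf Remark.} Three formulae are printed differently in \cite{kr}. The factor $\rho_i$ in (\ref{K})
is absent there, the exponent in (\ref{S0}) has the opposite sign, and the triangularities of $g_r$ and
$g_l$ are interchanged. Our sign can be checked on $A=1+k/z$, for which
$\Psi_r=\Gamma(z+k)/\Gamma(z)$ and $S=(w-e^{-2\pi ik})/(w-1)$. The triangularity can be checked on Deligne's
example, where $\rho_1>\rho_2$, $g_r=1$ and $g_l^{12}\ne0$.

\section{The inverse monodromy problem}

Let $\SP$ be the set of all matrices (\ref{S}) satisfying (\ref{S0}) with some $g_r\in G_r$, $g_l\in G_l$.
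Number the indices so that the pairs $(\nu_i,\Re\lambda_i)$ are in lexicographic order.
Then $U=G_rG_-$ and $L=G_+G_l$ are the groups of upper and lower triangular matrices such that
$g^{ij}=\delta^{ij}$ for $\rho_i=\rho_j$. Since $U\cap L=\{1\}$, the matrix $S$ determines $g_r$. The product
$C=g_rS$ belongs to the {\it affine space} $\C$ of matrices of the form (\ref{S}) with
\begin{equation}\label{C}
C_0\in U,\qquad C_\infty\in L\,e^{-2\pi iK}.
\end{equation}
Conversely, $C$ determines $g_r$ through the unique decomposition $C_0=g_rS_0$. So we may identify $\SP$
with $\C$. This changes neither determinants nor ranks of residues. For the connection matrix
of an equation we have $C=(\Psi_r^+)^{-1}\Psi_l^-$.

\subsection{The factorization problem}

Let $E$ be a finite set of pairwise non-congruent points containing $z_1,\dots,z_n$. Then $E+\mathbb Z$ is the disjoint
union of $E_-$ and $E_+$. Denote by $\A_E\subset\A$ the set of coefficients invertible outside $E$, and by
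$\C_E\subset\C$ the set of matrices invertible outside $E+\mathbb Z$. The monodromy map sends $\A_E$ to $\C_E$.

Let $W$ be the closed wedge $\pi/2+2\e\le\arg z\le3\pi/2+\e$. Let $Z_-$ be the union of $W-R$ and the
closed discs of radius $\delta$ centred at the points of $E_-$. Let $Z_+$ be the union of $R-W$ and the same discs centred
at the points of $E_+$. We take $R$ large and $\delta$ small, so that $Z_-\cap Z_+=\emptyset$, and put
\[
D_r=\mathbb C\setminus Z_-,\qquad D_l=\mathbb C\setminus Z_+,\qquad \Pi=D_r\cap D_l .
\]
The closure of $\Pi$ avoids $E+\mathbb Z$. The set $\Pi$ goes to infinity in the directions
$\pm ie^{i\phi}$, $\e\le\phi\le2\e$.

To avoid the branch point of $Y_0$ we use the function $\psi=\Gamma'/\Gamma$ and set
\[
Y_r=e^{\Lambda z+K\psi(z-z_1)},\qquad Y_l=e^{\Lambda z+K(\psi(1+z_1-z)-\pi i)} .
\]
These are holomorphic and invertible outside $E_-$ and $E_+$ respectively. By Stirling's formula,
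$Y_{r(l)}Y_0^{-1}$ has an asymptotic power series $1+O(1/z)$ in $D_{r(l)}$. For $C\in\C$ put
$J=Y_rCY_l^{-1}$. The reflection formula $\psi(1-u)-\psi(u)=\pi\cot\pi u$ gives
\[
J=Y_r\widetilde CY_r^{-1},\qquad \widetilde C=C\exp\Big(-\frac{2\pi iK}{w/w_1-1}\Big).
\]
By (\ref{C}), $\widetilde C$ is holomorphic at $w=0$ and $w=\infty$, with values in $L$ and $U$ respectively.
So at the upper end of $\Pi$ each entry of $J-1$ is bounded by a power of $|z|$ times $|e^{\mu z}|$, where
$\mu$ is a frequency that is positive or has $\Im\mu>0$. By the choice of $\e$ we have $\Re(\mu\,ie^{i\phi})<0$
for $0<\phi<3\e$. The lower end is symmetric. Thus {\it $J-1$ decays exponentially in $\Pi$}.

For an open set $\Omega$, let $H(\Omega)$ be the Banach space of holomorphic matrix functions with finite norm
$\sup_\Omega(1+|z|)^{1/2}|h(z)|$.

\medskip
\noindent{\bf Problem.} {\it Given $C\in\C_E$, find matrices $X_r$ and $X_l$, holomorphic and invertible outside
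$E_-$ and $E_+$ respectively, such that $X_l=X_rJ$ and $X_{r(l)}-1\in H(D_{r(l)})$.}
\medskip

Choose a smooth function $\eta$ which equals $1$ near $Z_-$, equals $0$ near $Z_+$, and depends only on
$\arg z$ for large $|z|$. For $h\in H(\Pi)$ define
\begin{equation}\label{P}
\I h(z)=\frac1\pi\iint\frac{h(\xi)\,\bar\partial\eta(\xi)}{z-\xi}\,d^2\xi,\qquad
P_lh=(1-\eta)h+\I h,\qquad P_rh=\eta h-\I h .
\end{equation}

\begin{lem}\label{fred}
We have $H(\Pi)=H(D_l)\oplus H(D_r)$, with bounded projections $P_l,P_r$. For $C\in\C_E$ the operator
$Th=P_lh+(P_rh)J$ on $H(\Pi)$ is Fredholm.
\end{lem}

\proof Since $\bar\partial\I h=h\,\bar\partial\eta$, the functions $P_lh$ and $P_rh$ are holomorphic in $D_l$ and $D_r$.
Their sum is $h$. We have $\bar\partial\eta=O(1/(1+|\xi|))$, and by scaling
$\iint|\xi|^{-3/2}|z-\xi|^{-1}d^2\xi={\rm const}\,|z|^{-1/2}$. Hence
$|\I h(z)|\le{\rm const}\,\|h\|(1+|z|)^{-1/2}$ in the whole plane, and $P_l,P_r$ are bounded.
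The sum is direct by Liouville's theorem.

Next we show that the commutator
\[
P_l(hJ)-(P_lh)J=\I\big(h(J-1)\big)-(\I h)(J-1)
\]
is compact. By Montel's theorem it suffices to consider a bounded sequence $h_k$ which tends to $0$
locally uniformly in $\Pi$. The support of $\bar\partial\eta$ is a closed subset of $\mathbb C$ lying in $\Pi$, and
$J-1$ vanishes at infinity. So $h_k(J-1)\to0$ in the weighted norm on this support, and the first term tends to $0$.
The functions $\I h_k$ are bounded in the weighted norm and tend to $0$ locally uniformly in $\mathbb C$.
So the second term tends to $0$ as well.

Both $J$ and $J^{-1}$ are bounded in $\Pi$. Hence $h\mapsto P_lh+(P_rh)J^{-1}$ is a two-sided inverse of $T$
modulo compact operators. \qed

\begin{lem}\label{crit}
For $C\in\C_E$ the following are equivalent:

(i) $C$ is the image of some $A\in\A_E$;

(ii) the Problem has a solution;

(iii) $T$ is invertible.

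\noindent In this case $A$ is unique. At every point of $E$, the residues of $A$ and $C$ have the same rank, and
$\det A$ and $\det C$ have the same order.
\end{lem}

\proof (i)$\Rightarrow$(ii). Take $X_r=\Psi_r^+Y_r^{-1}$ and $X_l=\Psi_l^-Y_l^{-1}$. Letting
$\delta$ vary in the definition of these solutions, we see that $\Psi_r^+\sim Y$ for $-\pi/2<\arg z<\pi/2+3\e$, and
$\Psi_l^-\sim Y$ in the opposite sector. Thus $X_{r(l)}=1+O(1/z)$ in $D_{r(l)}$.

(ii)$\Rightarrow$(iii). For $f_l\in H(D_l)$ and $f_r\in H(D_r)$ we have
$T(f_l+f_r)\,X_l^{-1}=f_lX_l^{-1}+f_rX_r^{-1}$. The matrices $X_{r(l)}^{\pm1}$ are bounded in $D_{r(l)}$, so $T$ is
bijective by Lemma \ref{fred}.

(iii)$\Rightarrow$(ii). Put $X_l=1+P_lh$ and $X_r=1-P_rh$. The relation $X_l=X_rJ$ is equivalent to
$Th=J-1$, which has exactly one solution. This relation continues $X_r$ holomorphically to $\mathbb C\setminus E_-$
and $X_l$ to $\mathbb C\setminus E_+$. Suppose that one of them is degenerate at a point $a$ of its domain, and let
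$v\ne0$ be a constant matrix annihilating that value from the left. If $a\notin E+\mathbb Z$, then
$vX_l(a)=vX_r(a)=0$. Otherwise $a$ is outside the closure of $D_l$ or $D_r$, whichever belongs to the other matrix.
In both cases
\[
\frac{vX_l}{z-a}\in H(D_l),\qquad -\frac{vX_r}{z-a}\in H(D_r).
\]
These functions are nonzero and their sum lies in $\ker T$, a contradiction.

(ii)$\Rightarrow$(i). The function $h=X_l-X_r=X_r(J-1)$ decays exponentially in $\Pi$. In (\ref{P}) substitute
\[
\frac1{z-\xi}=\sum_{s<p}\frac{\xi^s}{z^{s+1}}+\frac{\xi^p}{z^p(z-\xi)} .
\]
We see that $X_l=1+P_lh$ and $X_r=1-P_rh$ have asymptotic power series $1+O(1/z)$, uniformly in $D_l$ and $D_r$.
The functions $\Phi_{r(l)}=X_{r(l)}Y_{r(l)}$ satisfy $\Phi_l=\Phi_rC$, so both are meromorphic in $\mathbb C$.
Since $C$ is periodic, we can define
\begin{equation}\label{A}
A(z)=\Phi_r(z+1)\Phi_r^{-1}(z)=\Phi_l(z+1)\Phi_l^{-1}(z)=\Phi_r(z+1)\,C(z)\,\Phi_l^{-1}(z).
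\end{equation}
The first expression is holomorphic and invertible outside $E_-$, and the second outside $E\cup E_+$.
So $A$ is holomorphic and invertible outside $E$. In the third expression the outer factors are holomorphic and
invertible at the points of $E$. So $A$ has at most simple poles, at the $z_m$, and the assertion on ranks and orders holds.

For large $|z|$ the points $z$ and $z+1$ lie together in $D_r$ or in $D_l$. Hence $A\to e^\Lambda$ at infinity, and $A$ has
the form (\ref{1}). The expansions of $\Phi_r$ and $\Phi_l$ are formal solutions of the form $(1+O(1/z))Y_0$.
Therefore (\ref{K}) holds, and both expansions equal $Y$. By the uniqueness of $\Psi_\theta$ we get
$\Phi_r=\Psi_{-\e}=\Psi_r^+$ and $\Phi_l=\Psi_{\pi-\e}=\Psi_l^-$. So $C$ is the image of $A$.

Finally, every preimage of $C$ in $\A_E$ is given by (\ref{A}) for a solution of the Problem. That solution is unique,
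because $h=X_l-X_r$ satisfies $Th=J-1$. \qed

\subsection{Connection matrices in general position}

Put $q(w)=\prod_m(w-w_m)$ and $N=nr$. For $C\in\C$ the polynomial $\det(qC)$ is monic of degree $N$, with constant
term $q(0)^re^{-2\pi i\tr K}$. Let $\C^\circ$ be the Zariski open set on which its roots are simple and different from
the $w_m$. If $A\in\A$ and $\det A=\det A_0\prod_\alpha(z-\z_\alpha)/\prod_m(z-z_m)^r$, then (\ref{K}) gives the Fuchs
relation
\begin{equation}\label{fuchs}
\sum_{\alpha=1}^N\z_\alpha=r\sum_{m=1}^nz_m-\tr K .
\end{equation}
So, as in \cite{kr}, only branches which obey (\ref{fuchs}) are admitted. Let $\mathcal Z$ be the set of solutions
$\z\in\mathbb C^N$ of (\ref{fuchs}) for which all the $\z_\alpha$ and $z_m$ are pairwise non-congruent. Put
$\Delta_\z=\prod_\alpha(w-e^{2\pi i\z_\alpha})$. The space of {\it marked} connection matrices
\[
\widetilde\C=\{(C,\z)\in\C\times\mathcal Z:\ \det(qC)=\Delta_\z\}
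\]
is a covering of $\C^\circ$. We call $(C,\z)$ {\it realizable} if $C$ is the image of an element of $\A_E$,
where $E=\{z_m,\z_\alpha\}$.

\begin{lem}\label{conn}
Suppose that $n\ge2$, or that $r\ge2$ and the $\rho_i$ are distinct. Then $\widetilde\C$ is connected and
contains a realizable point.
\end{lem}

\proof The set $\mathcal Z$ is the complement of a locally finite family of hyperplanes in a complex affine space,
so it is connected. Suppose we can find $C[\Delta_\z]\in\C$, depending continuously on the polynomial $\Delta_\z$, with
$\det(qC[\Delta_\z])=\Delta_\z$. Then the pairs $(C[\Delta_\z],\z)$ form a connected subset of $\widetilde\C$ which contains
a whole fibre of the covering. Since the base $\C^\circ$ is connected, so is $\widetilde\C$.

To find $C[\Delta_\z]$, put $\pi_j=w^n+q(0)e^{-2\pi ik_j}$ and consider
\begin{equation}\label{V}
V=\begin{pmatrix}\pi_1&-w&&\\ &\ddots&\ddots&\\ &&\pi_{r-1}&-w\\ f_1&\cdots&f_{r-1}&f_r\end{pmatrix},
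\qquad \det V=\sum_{j=1}^rf_j\,\pi_1\cdots\pi_{j-1}\,w^{r-j},
\end{equation}
where $\deg f_j<n$ for $j<r$, and $\deg f_r\le n$. The linear map $(f_1,\dots,f_r)\mapsto\det V$ is injective: reduce
modulo $\pi_1$, divide by $\pi_1$, reduce modulo $\pi_2$, and so on. By counting dimensions, it is onto the polynomials of degree
at most $N$. Solve $\det V=\Delta_\z$. Comparing the highest and the constant terms, we find that $f_r$ is monic of degree $n$ and
$f_r(0)=q(0)e^{-2\pi ik_r}$.

Thus $V/q$ is upper unitriangular at $w=\infty$. At $w=0$ it differs from $e^{-2\pi iK}$ only in the off-diagonal
entries of the last row. If the $\rho_i$ are distinct, we take $C[\Delta_\z]=V/q$. Otherwise $n\ge2$, and $V/q=1$ at $w=\infty$.
Conjugation by a matrix equal to $1$ except for entries $x_j$ at the places $(r,j)$, $j<r$, adds
$x_j(e^{-2\pi ik_j}-e^{-2\pi ik_r})$ to the entry $(r,j)$ of the value at $w=0$. By (\ref{nonres}) we can cancel in this way
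all such entries with $\rho_j=\rho_r$. The resulting matrix is $C[\Delta_\z]$.

By Lemma \ref{crit}, it remains to exhibit one $A\in\A$ such that the zeros of $\det A$ form a point of $\mathcal Z$.
For $n\ge2$ take the diagonal matrix
\[
A^{jj}=\rho_j\prod_m\frac{z-\z_{jm}}{z-z_m},
\]
with generic $\z_{jm}$ subject to $\sum_m(z_m-\z_{jm})=k_j$. For $n=1$ take $A=A_0(1+B/(z-z_1))$. Here $B$ has diagonal $K$,
entries $-1$ just above it, entries $x_1,\dots,x_{r-1}$ in the rest of the last row, and zeros elsewhere. As in (\ref{V}),
\[
\det(u+B)=\prod_j(u+k_j)+\sum_{j<r}x_j\prod_{i<j}(u+k_i).
\]
So $B$ can be given any spectrum with sum $\tr K$, a fact due to Mirsky \cite{mi}. \qed

The inverse problem can now be settled. Part (B) of the next theorem is Theorem 3.1 of \cite{kr}.
Part (A) holds for residues of any rank and assumes no general position.

\begin{theo}\label{inverse}
Let $\Lambda$ and $K$ be fixed diagonal matrices satisfying (\ref{nonres}).

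(A) For every set $E$ as above, the monodromy map $\A_E\to\C_E$ is injective. It preserves the ranks of the residues and
the orders of the determinant at the points of $E$. Its image is the complement of a closed analytic subset.

(B) Suppose that $n\ge2$, or that $r\ge2$ and the $\rho_i$ are distinct. Then the non-realizable points form a nowhere dense
analytic subset of $\widetilde\C$. Consequently, all $S\in\SP$ outside a countable union of submanifolds of positive
codimension have the following property. For every choice of branches $z_m$, $\z_\alpha$ of $(2\pi i)^{-1}\ln w$ at the poles of
$S$ and the zeros of $\det S$, subject to (\ref{fuchs}), there is exactly one $A\in\A$ with connection matrix $S$ and
$\det A(\z_\alpha)=0$ for all $\alpha$.
\end{theo}

\proof Fix $E_*$ and $C_*\in\C_{E_*}$. The sets $Z_\pm$ built for $E_*$ also serve for every $E$ obtained by slightly moving
the points of $E_*$ other than the $z_m$, since they still contain $E_\pm$ in their interiors. So for all nearby pairs $(E,C)$ the operator
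$T$ acts on the same space, and it depends only on $C$, affinely.

By Lemma \ref{fred} we can write $H(\Pi)=H_0\oplus\ker T_*=\operatorname{im}T_*\oplus H_1$, where $\ker T_*$ and $H_1$ are
finite-dimensional. The block $H_0\to\operatorname{im}T_*$ of $T$ stays invertible for $C$ near $C_*$. So $T$ is invertible
exactly when the Schur complement of this block is invertible. That complement is a finite matrix $\ker T_*\to H_1$, holomorphic in $C$.
Let $\tau(C)$ be its determinant, and put $\tau=0$ if it is not square. By Lemma \ref{crit}, a nearby $C\in\C_E$ is outside the
image of $\A_E$ if and only if $\tau(C)=0$. Together with Lemma \ref{crit}, this proves (A).

It also shows that the non-realizable points form a closed analytic subset of $\widetilde\C$. By Lemma \ref{conn} this is a
proper subset of a connected manifold, so it has positive codimension. Remove from $\C^\circ$ the projections of these subsets
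for all the countably many choices of the $z_m$. For the remaining matrices every admitted choice of branches is realizable, and
Lemma \ref{crit} gives $A$ with $\det A(\z_\alpha)=0$. Conversely, $\det A$ has at most $N$ zeros, so these equations force
$A\in\A_E$ for $E=\{z_m,\z_\alpha\}$. Uniqueness now follows from (A). \qed

\noindent{\bf Remark.} Among the cases (a), (b), (c) with $r\ge2$, part (B) omits only the regular singular equation with one pole.
This exception is necessary. There $\A$ consists of the single matrix $1+K/(z-z_1)$, and $\SP$ is a single point, so the
branches $\z_\alpha$ cannot be prescribed.

\medskip
\noindent{\bf Remark.} One may also fix the ranks of the residues and the determinant of $A$, with its zeros and poles pairwise
non-congruent. By (A), the monodromy map is then injective, and its image is open and dense in every irreducible component of the
corresponding variety of connection matrices that it meets. For special determinants a component can be missed. Take $n=1$, $z_1=0$,
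$\rho_1\ne\rho_2$, $K=\diag(k,-k)$ with $2k\notin\mathbb Z$, and $\z=(1-k,k-1)$. Then
\[
A=A_0\left(1+\frac1z\begin{pmatrix}k&a\\ b&-k\end{pmatrix}\right),\qquad
qC=\begin{pmatrix}w-e^{-2\pi ik}&a'w\\ b'&w-e^{2\pi ik}\end{pmatrix},
\]
and the determinant conditions read $ab=1-2k$ and $a'b'=0$. The first curve is a single orbit of conjugation by diagonal
matrices, and the monodromy map commutes with this action. So the image cannot be dense in both of the lines $a'=0$ and $b'=0$.

\end{document}
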